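\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}\newcommand{\one}{\mathbf 1}\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\mathsf h}\newcommand{\Env}{\mathbf{Env}}
\newcommand{\Tame}{\mathsf{Tame}}\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Alive}{\mathsf{Alive}}\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Open}{\mathsf{Open}}\newcommand{\supp}{\operatorname{supp}}

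\begin{document}
\title[Microscopic environment seen from LQG geodesics]{Microscopic environment
seen from geodesics in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geodesic in a random metric selects an atypical part of the noise. For
$\gamma$-Liouville quantum gravity (LQG), Basu, Bhatia and Ganguly proved that the
environment along the infinite geodesic has a limiting empirical law, provided that
time is averaged logarithmically and the window grows in proportion to the distance
from the origin. For every $\gamma\in(0,2)$, we prove almost sure convergence with
windows of fixed size and ordinary averaging by length. The limit is a scale
invariant field and metric carrying a bi-infinite geodesic. It is also the small
scale limit along every geodesic simultaneously, and for fixed endpoints we obtain
a polynomial rate. We further show that almost every point of every geodesic has
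the same deterministic thickness, which equals minus the derivative of the
Liouville first passage percolation exponent wherever that derivative exists. The
proofs rest on an exact regeneration across the scales around a point inside the
geodesic.
\end{abstract}
\maketitle

\section{Introduction and main results}

In first passage percolation (FPP), the edges of a lattice receive random lengths
and one studies the resulting shortest paths. Such a path prefers short edges, so an
observer travelling along it does not see a typical sample of the noise. Hoffman
\cite[Problem 4.4]{AIM} asked whether this observer sees stable statistics.

\begin{question}\label{q}
Place a window of fixed size at a uniformly chosen point of a long geodesic. Does
the law of its contents converge as the length of the geodesic grows?
\end{question}

Basu, Bhatia and Ganguly \cite{BBG} took up this question for the $\gamma$-LQG
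metric $D_h$ of a whole plane Gaussian free field (GFF) $h$, constructed in
\cite{DDDF,GM}. Let $\Gamma$ be the infinite geodesic from $0$. They place the root
at $x=\Gamma(e^{\mathfrak t})$, with $\mathfrak t$ uniform on a long interval, and
prove that the rescaled field and metric in the disk of radius $\delta|x|$ about $x$
have deterministic limiting laws. These windows are macroscopic. Windows of fixed
radius, the small scale limit at the root, and the thickness of the root are left
open in \cite[Sections 1.2 and 2.4]{BBG}. We treat all three.

\subsection{Definitions and notations}
Fix $\gamma\in(0,2)$. Let $d_\gamma$ be the dimension of $\gamma$-LQG, and put
$\xi=\gamma/d_\gamma$ and $Q=2/\gamma+\gamma/2$. We write $\D_r(z)$ and $\T_r(z)$
for open disks and circles, omitting $z=0$ and $r=1$, and $\C_{(r,r')}$,
$\C_{[r,r']}$ for open and closed annuli about $0$. The average of $h$ on $\T_r(z)$
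is $h_r(z)$, and $h_1(0)=0$. The metric induced by $d$ on $U$ is $d(\cdot,\cdot;U)$.
The geodesic from $a$ to $b$ is $\Gamma(a,b)$. Geodesics have unit speed and are
extended by constants beyond their endpoints. The length measure $\mu=\mu_P$ of a
geodesic $P$ is the image of Lebesgue measure on its time interval.

An \emph{environment} is a quadruple $\mathbf e=(\hh,\mathsf a,\mathsf d,\mathsf P)$,
representing a field, its circle averages about $0$, a metric and a path. It belongs
to the Polish space
\[
\mathcal X=H^{-s_0}_{\rm loc}(\C)\times C((0,\infty))\times C(\C\times\C)\times C(\R,\C),
\]
where $s_0>0$ is arbitrary and the last three factors carry the local uniform
topology. For $r>0$ put $m=r^{\xi Q}e^{\xi\mathsf a(r)}$ and define the zoom
\[
\Theta_r\mathbf e=\big(\hh(r\cdot)-\mathsf a(r),\ \mathsf a(r\cdot)-\mathsf a(r),\
m^{-1}\mathsf d(r\cdot,r\cdot),\ r^{-1}\mathsf P(m\cdot)\big).
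\]
It is jointly continuous in $(r,\mathbf e)$, and $\Theta_r\Theta_{r'}=\Theta_{rr'}$.
The environment at scale $\e$ around the point $x=P(s)$ of a geodesic $P$ is
\[
\Env_\e(P,s)=\Theta_\e\big(h(x+\cdot),\ h_{\cdot}(x),\ D_h(x+\cdot,x+\cdot),\ P(s+\cdot)-x\big).
\]
The \emph{restriction} of $\mathbf e$ to $\D_R$ consists of $\hh|_{\D_R}$,
$\mathsf a|_{(0,R]}$, $\mathsf d(\cdot,\cdot;\D_R)$, and $\mathsf P$ stopped on
leaving $\D_R$ in each time direction. A measurable function of this restriction is
\emph{$R$-local}, and \emph{local} means $R$-local for some $R\ge1$. A \emph{germ
event} is one that, for every $\e>0$, is determined by the restriction of
$\Theta_\e\mathbf e$ to $\D$.

\subsection{Main results}

\noindent\textbf{Convergence in a fixed window.} Our first theorem answers Question
\ref{q} for LQG.

\begin{maintheorem}\label{t1}
There is a deterministic probability measure $\nu$ on $\mathcal X$ with the
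following properties.
\begin{enumerate}
\item[(i)] Almost surely, $\frac1T\int_0^T\delta_{\Env_1(\Gamma,s)}\,ds\to\nu$ weakly
as $T\to\infty$. Moreover, for each bounded local $F$, almost surely
$\frac1T\int_0^TF(\Env_1(\Gamma,s))\,ds\to\nu(F)$.
\item[(ii)] Under $\nu$, $\mathsf d$ is a continuous length metric and $\mathsf P$ is
a bi-infinite $\mathsf d$-geodesic through $0$. The measure $\nu$ is invariant under
every $\Theta_r$, under rotations, and under reversal of $\mathsf P$. Every germ
event has $\nu$-probability $0$ or $1$.
\end{enumerate}
\end{maintheorem}

\noindent\textbf{Rate of convergence and arbitrary geodesics.} The same law
describes all geodesics at small scales.

\begin{maintheorem}\label{t2}
\begin{enumerate}
\item[(i)] There are $C,c>0$ such that the following holds. Let $P=\Gamma$, or let
$P=\Gamma(a,b)$ with $a\ne b$ deterministic. For every $\e\in(0,1)$ and every
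$1$-local $F$ with $|F|\le1$,
\begin{equation}\label{rate}
\E\sup_J\Big|\int_J\big(F(\Env_\e(P,s))-\nu(F)\big)\,ds\Big|\le C\e^c,
\end{equation}
where $J$ ranges over the time intervals of $P$ with $P(J)\subset\D_{1/2}$.
\item[(ii)] Almost surely, for every geodesic $P:[0,T]\to\C$ with $T>0$, we have
$\frac1T\int_0^T\delta_{\Env_\e(P,s)}\,ds\to\nu$ weakly as $\e\to0$.
\end{enumerate}
\end{maintheorem}

No continuity of $F$ is assumed. Hence \eqref{rate} also gives a polynomial rate in
total variation, on each disk, for the law obtained by averaging over both $h$ and
the root.

\medskip\noindent\textbf{Thickness of a typical point.} The map $\gamma\mapsto\xi$
is continuous and strictly increasing \cite{DG}, so we may regard
$\lambda(\xi)=1-\xi Q$ as a function of $\xi$. This is the distance exponent of
Liouville first passage percolation.

\begin{maintheorem}\label{t3}
There is a deterministic $\alpha=\alpha(\xi)$ with the following properties.
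\begin{enumerate}
\item[(i)] Almost surely, for every geodesic $P$ and $\mu_P$-almost every $x$,
\[
\lim_{\e\to0}\frac{h_\e(x)}{\log(1/\e)}=\alpha,\qquad
\lim_{\e\to0}\frac{\log\mu_P(\D_\e(x))}{\log\e}=\xi(Q-\alpha).
\]
\item[(ii)] For every $\xi$, we have $\lambda(\xi+s)\ge\lambda(\xi)-\alpha s-O(s^2)$
as $s\to0$. Consequently $\alpha=-\lambda'(\xi)$ wherever $\lambda$ is
differentiable, and for every $\gamma\in(0,2)$,
\[
\frac{2+\gamma^2/2}{d_\gamma}=1+\int_0^{\gamma/d_\gamma}\alpha(x)\,dx .
\]
\end{enumerate}
\end{maintheorem}

Since $d_{\sqrt{8/3}}=4$, the mean of $\alpha$ over $(0,1/\sqrt6)$ is exactly
$-1/\sqrt6$. We do not compute $\alpha$ for any individual $\gamma$.

\begin{remark}
The small scale limit of the pair $(\mathbf{Field},\mathbf{Metric})$ of \cite{BBG}
is given by $\nu$. Indeed, by \cite[Theorem 9.1]{BBG}, zooming in on that pair by
$\e$ amounts to considering $\Theta_{\delta|\Gamma(s)|}\Env_\e(\Gamma,s)$, where
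$(h,s)$ has a density with respect to $\P\otimes ds$. Theorem \ref{t2}(ii), applied
to all segments of $\Gamma$, shows that given $h$ the pair $(s,\Env_\e(\Gamma,s))$
converges to a product law with second factor $\nu$. The continuity of $\Theta$ and
the scale invariance of $\nu$ then give the claim.
\end{remark}

\section{Idea of proofs}

\subsection{Regeneration across scales}
The renewal structure in \cite{BBG} lives on annuli around the starting point of
$\Gamma$, where the field is an ordinary GFF. We need annuli around an interior
point. There the law is weighted by the length of the geodesic in a tiny disk, and
this weight depends on all scales at once.

Fix a point $z$ and reveal the field from the outside inwards. At a
\emph{regeneration}, the geodesic is forced through two points of the current
annulus, whatever the unexplored field may be. The field in a disk containing the
two points, together with the geodesic between them, then has one fixed law, up to
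scaling. We call this object the \emph{cell}. If the annulus is regular, a
Cameron--Martin shift produces a regeneration and preserves any prescribed excursion
of the geodesic towards $z$. The weight therefore drops by at most a constant
factor. Regular annuli are so likely that they remain frequent after weighting, and
it follows that regenerations have exponential tails.

\subsection{Proof sketch for the main theorems}
Decomposing the cell at its first regeneration gives a renewal equation. Its growth
rate is known, because integrating the length in $\D_\e(z)$ over $z$ gives $\pi\e^2$
times the total length. The renewal theorem then produces $\nu$. One regeneration
near $z$ freezes the geodesic away from $z$, and a second one erases the memory of
it. This gives a variance bound, and hence Theorems \ref{t1} and \ref{t2}. Theorem
\ref{t3} comes from tilting the renewal equation by a circle average.

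\subsection{Related work on empirical distributions}
Versions of Question \ref{q} are treated in \cite{Bat} for FPP, in \cite{MSZ} for
exponential last passage percolation, and in \cite{DSV} for the directed landscape.
Mourichoux \cite{Mou} found the local Gromov--Hausdorff limit in distribution of the
Brownian sphere at a point of a geodesic. This corresponds to $\gamma=\sqrt{8/3}$
and concerns the metric space. His limit is explicit and his root is at a prescribed
distance from the endpoint, whereas our root is always sampled by length.

For general $\gamma$, the closest work after \cite{BBG} is that of Bhatia and
Kavvadias \cite{BK2}. Extending \cite{GPS}, they prove zero-one laws for extremal
statistics of geodesic segments, such as the Euclidean dimension and the largest and
smallest thickness. They point out that they obtain neither a scale invariant local
limit with trivial tail nor the average thickness (see \cite[Problem 5.3]{DDG}).
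Their strong confluence theorem \cite{BK1}, which we cite as a preprint, is an
essential input here.

Several of our tools have earlier sources. Steering a geodesic by lowering the field
along tubes, and comparing conditional probabilities before and after, is due to
Gwynne and Miller \cite{GM} and is also used in \cite{BK1}. Our thinning is a form
of Nummelin splitting \cite{Num}, and the renewal equation is analysed as in
Ornstein--Zernike theory. Using a geodesic for one value of $\xi$ as a test path for
another appears in \cite{GP} and is sharpened in \cite{CC}; these papers obtain
inequalities for $\lambda$. The link between empirical measures and derivatives of a
time constant is central to \cite{Bat}.

\subsection*{Organisation of the paper}
Section \ref{s:pre} lists the inputs and Section \ref{s:comp} proves a Gaussian
decoupling lemma. Section \ref{s:one} constructs a regeneration at one scale, and
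Section \ref{s:ren} iterates it. Theorems \ref{t1} and \ref{t2} are proved in
Section \ref{s:main}, and Theorem \ref{t3} in Section \ref{s:thick}.

\section{Preliminaries}\label{s:pre}

Constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line.

\subsection{Inputs from the literature}
We use the axioms of the LQG metric \cite{GM}. It is a length metric inducing the
Euclidean topology. For deterministic open $U$, the metric $D_h(\cdot,\cdot;U)$ is
determined by $h|_U$. Adding a continuous function $f$ to $h$ multiplies the length
element by $e^{\xi f}$. For fixed complex $r\ne0$ and $z$, almost surely
$D_h(r\cdot+z,r\cdot+z)=|r|^{\xi Q}D_{h(r\cdot+z)}$.

\begin{proposition}[{\cite[Theorem 1.8, Propositions 3.1 and 3.18, Lemma 3.20]{DFGPS}}]
\label{p:met}
There are $\chi,\chi'>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For each compact set, there is almost surely a finite $A$ such that, for
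all $w$ in the set and $|w-w'|\le r\le1/10$,
\begin{equation}\label{hold}
D_h(w,w';\D_{2r}(w))\le Ar^\chi,\qquad D_h(w,\T_r(w))\ge A^{-1}r^{\chi'}.
\end{equation}
\item[(b)] The $D_h$-diameter $\mathfrak D$ of $\overline\D$ has all positive moments
of order less than $4d_\gamma/\gamma^2$, a number larger than $2$. The quantity
$\omega(r)=\sup\{D_h(w,w'):w,w'\in\overline\D,\ |w-w'|\le r\}$ is at most $r^\chi$
outside an event of probability $Cr^c$. Hence $\E\,\omega(r)^2\le Cr^c$.
\item[(c)] If $Z,Z'$ are disjoint nontrivial continua in a connected open set $U$,
then $D_h(Z,Z';U)$ and its reciprocal have moments of all orders.
\end{enumerate}
\end{proposition}

We often use that $\mu_P(B)$ is at most the $D_h$-diameter of $B$.

\begin{proposition}[{\cite[Lemma 3.1]{GMloc}}]\label{p:ann}
Let $0<s_1<s_2<1$, $N>0$ and $b\in(0,1)$. There are $p<1$ and $C$ such that the
following holds. Suppose $r_{k+1}\le s_1r_k$, and let $E_k$ be events of probability
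at least $p$ determined by $h-h_{r_k}(0)$ on $\C_{(s_1r_k,s_2r_k)}$. Then the
probability that fewer than $bm$ of $E_1,\dots,E_m$ occur is at most $Ce^{-Nm}$.
\end{proposition}

The geodesics $\Gamma(a,b)$, for fixed $a,b$, and $\Gamma$ are almost surely unique
(\cite[Theorem 1.2]{MQ} and \cite[Proposition 4.4]{GPS}).

\begin{proposition}[{\cite[Theorem 2, Propositions 5 and 6]{BK1}}]\label{p:conf}
Almost surely, every $D_h$-geodesic $P:[0,T]\to\C$ has the following properties.
\begin{enumerate}
\item[(a)] If geodesics $P_j$ converge to $P$ in the Hausdorff sense, then
$P_j\triangle P$ eventually lies in any given neighbourhood of the endpoints of $P$.
\item[(b)] For $0<s<s'<T$, the path $P|_{[s,s']}$ is the only geodesic between its
endpoints, and it is contained in a geodesic between two rational points.
\end{enumerate}
\end{proposition}

By compactness and the uniqueness of $\Gamma$, we have $\Gamma(0,N)\to\Gamma$
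locally uniformly as the integer $N$ tends to infinity. By (a) and uniqueness, the
two paths agree on any given bounded time interval once $N$ is large.

\begin{lemma}\label{l:unif}
Almost surely, the following hold as $\e\to0$, uniformly for $x$ in compact sets.
\begin{enumerate}
\item[(a)] For fixed $N$, we have $|h_r(x')-h_\e(x)|=o(\log(1/\e))$ whenever
$|x-x'|\le N\e$ and $\e/N\le r\le N\e$.
\item[(b)] Every path crossing $\D_{2\e}(x)\setminus\overline\D_\e(x)$ has length at
least $\e^{\xi Q+o(1)}e^{\xi h_\e(x)}$. Some simple loop in this annulus surrounds
$x$ and has length at most $\e^{\xi Q-o(1)}e^{\xi h_\e(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict first to $\e=1.01^{-j}$ and $x\in(\e/100)\mathbb Z^2$. By scaling, the
supremum in (a) has a law independent of $(x,\e)$, and it has Gaussian tails by the
Borell--TIS inequality. In (b), use the annulus with radii $1.2\e$ and $1.8\e$, and
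build the loop from finitely many crossings. After division by
$\e^{\xi Q}e^{\xi h_\e(x)}$, the relevant tails decay faster than any power, by
Proposition \ref{p:met}(c). A union bound and the Borel--Cantelli lemma give the
claims on the grid. For general $(x,\e)$, use the nearest grid pair and a larger $N$.
\end{proof}

\subsection{Comments regarding measurability}
All $\sigma$-algebras are completed. Events asserting the existence of paths with
Borel properties are analytic, hence measurable, and the paths can be selected
measurably from the data defining the event. Every choice below is made in this way.
For the measurability of induced metrics, see \cite[Section 3.4]{BBG}.

\section{Comparison between the fields on two sides of an annulus}\label{s:comp}

In this section $\hh$ is a whole plane GFF with $\hh_6(0)=0$, which we call
\emph{standard}. Let $\mathbf x$ be the field outside $\D_6$ and $\mathbf y$ the
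field in $\D_3$. The next lemma thins a likely event so that $\mathbf x$ and
$\mathbf y$ become exactly independent.

\begin{lemma}\label{l:split}
For every $p_0<1$ there are $p_1<1$ and $c_0,C_0>0$ with the following property. Let
$T_1,T_2$ be events of probability at least $p_1$, determined by $\hh$ on
$\C_{(4,7)}$ and on $\C_{(1/4,5)}$ respectively. Then there are events $G$ and $H$,
determined by $\hh$ on $\C_{[6,7)}$ and on $\C_{(1/4,3)}$ respectively, such that:
\begin{enumerate}
\item[(a)] $\P(T_1\cap T_2\cap G\cap H)\ge p_0$;
\item[(b)] on $G\cap H$, the conditional law of $\mathbf y$ given $\mathbf x$ has
density at most $C_0$ with respect to the law of $\mathbf y$;
\item[(c)] there is a function $\vartheta$ of $\hh|_{\C_{(1/4,7)}}$ with
$0\le\vartheta\le\one_{T_1\cap T_2}$ such that, for all $\Phi\ge0$,
\[
\E[\vartheta\,\Phi(\mathbf y)\mid\mathbf x]=c_0\one_G\,\E[\one_H\Phi(\mathbf y)].
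\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_r$ consist of $\hh_r(0)$ and the cosine and sine coefficients
$a_j(r),b_j(r)$, $j\ge1$, of $\hh$ on $\T_r$, the latter normalised to have variance
one. As functions of $\log r$ these coordinates are independent Markov processes.
The first is a Brownian motion vanishing at $r=6$. The others are stationary
Ornstein--Uhlenbeck processes, with correlation $(r/r')^j$ between radii $r<r'$. Set
\[
S(r)=\hh_r(0)^2+\sum_{j\ge1}(5/6)^j\big(a_j(r)^2+b_j(r)^2\big)<\infty .
\]
For two standard Gaussians with correlation $\rho\in[0,5/6]$, the logarithm of the
joint density at $(a,a')$, relative to the product law, is at most
$C\rho(1+a^2+a'^2)$ in absolute value. Multiplying over the coordinates, we see that
for $(r,r')\in\{(3,4),(5,6),(3,6)\}$ the pair $(X_r,X_{r'})$ has a density
$k_{r,r'}$ relative to the product law, with
\[
|\log k_{r,r'}|\le C(1+S(r)+S(r')).
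\]
By the Markov property, $k_{r,r'}$ is also the joint density of the fields inside
$\T_r$ and outside $\T_{r'}$.

Let $V_r=\{S(r)\le N\}$, with $N$ so large that $\P(V_4\cap V_5)\ge1/2$ and
$\P(V_3\cap V_6)>p_0$. Put $C_0=e^{C(1+2N)}$ and
\[
G=V_6\cap\{\P(T_1^c\mid\mathbf x)\le C_0^{-3}/8\},\qquad
H=V_3\cap\{\P(T_2^c\mid\mathbf y)\le C_0^{-3}/8\}.
\]
These events have the stated measurability by the Markov property. Part (b) is
immediate, and (a) follows from Markov's inequality if $p_1$ is close to $1$.

For an event $V$ let
$\varrho_V(\mathbf x,\mathbf y)=k_{3,6}\P(V\mid\mathbf x,\mathbf y)$. This is the
density of $\P(V,\mathbf y\in\cdot\mid\mathbf x)$ with respect to the law of
$\mathbf y$. On $G\cap H$ we have
\[
\varrho_{V_4\cap V_5}\ge\tfrac12C_0^{-2},\qquad
\varrho_{T_1^c\cap V_4}\le C_0\P(T_1^c\mid\mathbf x),\qquad
\varrho_{T_2^c\cap V_5}\le C_0\P(T_2^c\mid\mathbf y).
\]
Indeed, the first density is the integral of $k_{3,4}k_{5,6}\one_{V_4\cap V_5}$
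against the law of $(X_4,X_5)$. The second is the integral of
$k_{3,4}\one_{T_1^c\cap V_4}$ against the law of the field outside $\D_4$ given
$\mathbf x$. The third is symmetric to the second. Hence
$\varrho_{T_1\cap T_2}\ge c_0:=C_0^{-2}/4$ on $G\cap H$. Take
$\vartheta=c_0\one_{T_1\cap T_2\cap G\cap H}/\varrho_{T_1\cap T_2}$. By the Markov
property again, it depends only on $\hh|_{\C_{(1/4,7)}}$.
\end{proof}

\section{Regeneration at one scale}\label{s:one}

The construction will be applied both in the plane and inside a cell, so we use a
setting that covers both.

\begin{definition}
A \emph{system} consists of a deterministic domain $\Omega\supset\overline\D_7$, a
field $\hh$ on $\Omega$, points $a,b\in\Omega\setminus\overline\D_7$, and a
$\sigma$-algebra $\F$, with the following properties. The law of $\hh$ is absolutely
continuous with respect to that of a GFF plus a continuous function, and on $\D_7$
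with respect to the standard one. The points $a,b$ and the field outside $\D_6$ are
$\F$-measurable. Given $\F$, the field in $\D_6$ is a zero boundary GFF plus the
harmonic extension of its boundary values. Almost surely there is a unique
$D_\hh$-geodesic $P$ from $a$ to $b$ in $\Omega$.
\end{definition}

\subsection{Gates}
Strong confluence enters the construction through the following lemma.

\begin{lemma}\label{l:gate}
Fix $t,\delta_1>0$. For a whole plane GFF, the following almost surely holds for all
small $\beta>0$. Let $\zeta:[0,10t]\to\C$ be a geodesic with $\zeta(0)\in\T_2$, and
let $s_1\in[t,4t]$ and $s_2\in[6t,9t]$. Let $\pi$ be a path of length at most
$s_2-s_1+\beta$ whose endpoints are within LQG distance $\beta$ of $\zeta(s_1)$ and
$\zeta(s_2)$ respectively. Suppose that every subpath of $\pi$ in
$\D_{\delta_1}(\zeta(5t))$ is a shortest path within that disk. Then $\pi$ visits
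$\zeta(5t)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\zeta_j,\pi_j$ with $\beta_j\to0$. Parametrise
$\pi_j$ by length, starting at the time $s_1$ of the $j$th counterexample. Along a
subsequence, the times $s_1,s_2$ converge, $\zeta_j$ converges uniformly to a
geodesic $\zeta$, and $\pi_j$ converges to a geodesic from $\zeta(s_1)$ to
$\zeta(s_2)$. By Proposition \ref{p:conf}(b), the latter is $\zeta|_{[s_1,s_2]}$.

Choose $r<t/2$ much smaller than the LQG distance from $\zeta(5t)$ to
$\T_{\delta_1/2}(\zeta(5t))$. For large $j$, the path $\pi_j|_{[5t-r,5t+r]}$ is a
shortest path in $\D_{\delta_1}(\zeta_j(5t))$, and any competitor leaving that disk
is longer. So it is a geodesic. By Proposition \ref{p:conf}(a), it eventually
contains $\zeta([5t-r/2,5t+r/2])$. By the same proposition, $\zeta_j(5t)$ eventually
lies on $\zeta$, and hence on this segment. This is a contradiction.
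\end{proof}

\subsection{Choice of parameters and templates}\label{ss:par}
Set $K=24$. The geodesic $\Gamma(0,1)$ meets some rational disk $\D_r(z)$ with
$0,1\notin\overline\D_{7r}(z)$. By scaling, there are therefore fixed
$a_0,b_0\notin\overline\D_7$ such that $\Gamma(a_0,b_0)$ meets $\D$ with probability
$p_*>0$. Fix $p_0\in(1-p_*,1)$ at least as large as the $p$ of Proposition
\ref{p:ann} for $s_1=1/32$, $s_2=7/8$, $b=3/4$ and $N=80\log K$. Let $p_1$ be given
by Lemma \ref{l:split}. We define $T_1$ and $T_2$ in three steps. Each step imposes a
condition that fails, for the standard field, with probability less than $(1-p_1)/3$.

\smallskip\noindent\textbf{Step 1: H\"older bounds.} For a large constant $A$,
require \eqref{hold} for $\hh$ and all $w\in\C_{[1/2,13/2]}$. The condition for
$|w|\ge9/2$ goes into $T_1$, and that for $|w|\le9/2$ into $T_2$. Choose positive
constants, in this order, such that
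\begin{gather*}
\sigma=A^{-1}10^{-\chi'},\qquad t=\sigma/100,\qquad
\delta<1/10\ \text{ and }\ A\delta^\chi\le t/10,\qquad \delta_1=10^{-4}\delta,\\
\kappa<\min(\sigma/2,\ A^{-1}\delta_1^{\chi'}),\qquad
\eta<\delta_1/3\ \text{ and }\ A(3\eta)^\chi\le\kappa/10 .
\end{gather*}
Thus, in this annulus, points at Euclidean distance at most $\delta$ are at LQG
distance at most $t/10$. A path of length less than $\sigma$ stays within Euclidean
distance $1/10$ of its starting point, so distances below $\sigma$ are locally
determined.

By chaining \eqref{hold}, there is a constant $L$ such that the endpoints of any
curve in $\C_{[1,6]}$ of Euclidean length at most $100$ are joined, within its
$\eta$-neighbourhood, by a path of LQG length at most $L$. Fix $M>0$ with
$Le^{-\xi M}\le\kappa/10$.

\smallskip\noindent\textbf{Step 2: gates.} For a small constant $\beta\le t/10$, add
to $T_2$ the conclusion of Lemma \ref{l:gate}. Given Step 1, this condition involves
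only the field within distance $1/5$ of $\T_2$. Put $\beta_1=\beta e^{-\xi M}/2$, and
choose $\beta_2\in(0,\delta_1)$ with $A\beta_2^\chi\le\beta_1$.

By smoothing indicators of unions of small grid squares, we obtain a finite family
of smooth functions $\phi:\C\to[0,1]$ with the following properties. Each equals $1$
on $\D_{3/2}$ and is supported in $\D_{2+2\delta_1}$. For every compact $Z$ with
$\overline\D_{3/2}\subset Z\subset\overline\D_{2+\delta_1}$, some $\phi$ equals $1$
on $Z$ and is supported within Euclidean distance $\beta_2$ of $Z$. Fix finite
$\eta$-nets of $\T_2$ and $\T_6$. A \emph{template} is a triple $l=(u_1,u_2,\phi)$,
where $u_1,u_2$ are in the net of $\T_2$, $|u_1-u_2|\ge\delta/2$, and $\phi$ is in
the family.

Let $d=D_\hh(\cdot,\cdot;\C_{(1/4,3)})$. The event $\Open_l$ is that there are
$d$-geodesics $\zeta_1,\zeta_2$ of length $10t$, with $\zeta_i(0)\in\T_2$ and
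$|\zeta_i(0)-u_i|\le\eta$, such that:
\begin{enumerate}
\item[(O1)] $\phi=1$ on $\zeta_i$ and on $\D_{\delta_1}(\zeta_i(5t))$;
\item[(O2)] if $w\in\supp\phi$ and $d(\zeta_i(0),w)\in[2t,3t]\cup[7t,8t]$, then
$d(w,\zeta_i)\le\beta_1$;
\item[(O3)] $d(\zeta_1(0),\zeta_2(0))\ge\sigma$, and these two points are joined by a
path in $\{\phi=1\}\cap\C_{(1/4,3)}$ of length at most $2L$.
\end{enumerate}
On $\Open_l$, select such a pair as a function of $d$. Its \emph{gates} are
$p=\zeta_1(5t)$ and $q=\zeta_2(5t)$.

\smallskip\noindent\textbf{Step 3: shifts.} Let $l$ be a template, and let $v_1,v_2$
be in the net of $\T_6$ with $|v_1-v_2|\ge\delta/2$. Join $u_i$ to $v_i$ by the curve
$\mathfrak c_i(r)=re^{\mathrm i\varphi_i(r)}$, $2\le r\le6$. Here $\varphi_i$ is
constant on $[2,4]$ and on $[5,6]$ and affine on $[4,5]$, with $0\le\varphi_1<2\pi$
and $0<\varphi_2-\varphi_1<2\pi$. These curves have speed at most $64$ and length at
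most $67$, and $|\mathfrak c_1(r)-\mathfrak c_2(r)|\ge\delta/6$. They are therefore
at distance at least $\delta/390$ from each other. In particular their open
$3\delta_1$-neighbourhoods $N_1,N_2$ have disjoint closures.

Intersect the $\frac32\delta_1$-neighbourhood of $\mathfrak c_1\cup\mathfrak c_2$ with
$\D_{6-\eta/2}$, and convolve its indicator with a fixed mollifier of radius
$\eta/4$. Call the result $\psi$, and set
\[
f=-M\big(1-(1-\phi)(1-\psi)\big).
\]
Then $f\in C_c^\infty(\D_6)$ and $-M\le f\le0$. We have $f=-M$ on $\{\phi=1\}$ and at
all points of $\D_{6-\eta}$ within $\delta_1$ of the curves. The restriction
$g_l=f|_{\D_3}$ depends only on $l$.

There are finitely many such $f$. Using a partition of unity, write the Dirichlet
pairing $(\hh,f)_\nabla=-\frac1{2\pi}(\hh,\Delta f)$ as a sum of two pairings, with
test functions supported in $\C_{(4,7)}$ and $\C_{(1/4,5)}$. Add to $T_1$ and $T_2$
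the condition that all the respective pairings are bounded by a large constant.

\smallskip
Let $G,H,\vartheta$ be given by Lemma \ref{l:split}, and put
\[
\Tame=T_1\cap T_2,\qquad\Good=\Tame\cap G\cap H .
\]

\subsection{Forcing the geodesic through the gates}
Consider a system. For $w\in\T_6$, let $\rho_a(w)$ be the infimum of the lengths of
paths from $a$ to $w$ that meet $\overline\D_6$ only at their last point. Let
$\rho_a=\inf_w\rho_a(w)$, and define $\rho_b(w)$ and $\rho_b$ likewise. Let
$\Alive\in\F$ be the event that
\begin{equation}\label{alive}
\begin{aligned}
D_\hh(a,b;\Omega\setminus\overline\D_6)&\ge\rho_a+\rho_b+\sigma,\\
\rho_a(w)+\rho_b(w')&\ge\rho_a+\rho_b+\sigma
\quad\text{for all }w,w'\in\T_6\text{ with }|w-w'|\le\delta .
\end{aligned}
\end{equation}
On this event choose $a',b'\in\T_6$ with $\rho_a(a')\le\rho_a+\kappa/10$ and
$\rho_b(b')\le\rho_b+\kappa/10$. Then $|a'-b'|>\delta$. Choose net points $v_1,v_2$
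within $\eta$ of $a',b'$. For each template $l$ this defines an $\F$-measurable shift
$f=f_l$.

\begin{lemma}\label{l:force}
Suppose that $\Alive$ holds and that $\hh'=\hh-f_l$ satisfies $\Tame\cap\Open_l$,
with gates $p,q$. Then $P$ visits $p$ and later $q$. Its part between them lies in
$\D_3$ and has length at most $\kappa$. The rest of $P$ avoids $\overline\D$.
\end{lemma}

\begin{proof}
In this proof $d$ and $\zeta_i$ refer to $\hh'$. The $D_\hh$-length of any path lies
between $e^{-\xi M}$ times its $D_{\hh'}$-length and its $D_{\hh'}$-length. The first
bound is attained where $f_l=-M$, and the second off $\supp f_l$.

\smallskip\noindent\emph{A short route.} Go from $a$ to $a'$, then to
$\mathfrak c_1(6-2\eta)$, and then along the tube around $\mathfrak c_1$ to
$\zeta_1(0)$. Follow the path in (O3), and return to $b$ in the same manner. This
gives
\[
D_\hh(a,b)\le\rho_a+\rho_b+4\kappa/10+4Le^{-\xi M}\le\rho_a+\rho_b+\kappa .
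\]
By \eqref{alive}, $P$ meets $\T_6$. Let $w_1,w_2$ be its first and last points there,
and let $\pi$ be the part between them. Then $\pi$ has $D_\hh$-length at most
$\kappa$, while $\rho_a(w_1)\le\rho_a+\kappa$ and $\rho_b(w_2)\le\rho_b+\kappa$. By
\eqref{alive} again,
\begin{equation}\label{sep}
|w_1-w_2|>\delta,\qquad |w_1-b'|>\delta,\qquad |a'-w_2|>\delta .
\end{equation}

\noindent\emph{Confinement.} Since $\kappa<A^{-1}\delta_1^{\chi'}$, \eqref{hold} shows
that
\begin{equation}\label{meet}
\text{a subpath of $\pi$ from a point $w\in\C_{[1/2,13/2]}$ to $\T_{\delta_1}(w)$
meets $\supp f_l$.}
\end{equation}
As $\pi$ has diameter larger than $\delta$, it follows that
$\pi\subset\D_{2+3\delta_1}\cup N_1\cup N_2$. Points of $N_1\cap\T_6$ are within
$\delta$ of $a'$, and points of $N_2\cap\T_6$ are within $\delta$ of $b'$. Hence
\eqref{sep} gives $w_1\in N_1$ and $w_2\in N_2$.

\smallskip\noindent\emph{Passing a gate.} Call a subpath of $\pi$, or of its
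reversal, an \emph{$i$-crossing} if it starts on $\partial N_i$, avoids
$N_1\cup N_2$, and ends on $\T\cup\partial N_{3-i}$. We claim that an $i$-crossing
visits $\zeta_i(5t)$ before reaching $d$-distance $8t$ from $\zeta_i(0)$.

The crossing lies in $\D_{2+3\delta_1}$. So it starts within Euclidean distance
$10\delta_1$, and hence within $d$-distance $t/10$, of $\zeta_i(0)$. By the same
reasoning and (O3), it ends at $d$-distance at least $\sigma-t/10$ from $\zeta_i(0)$.
Apply \eqref{meet} at the first times this distance equals $2.5t$ and $7.5t$. We get
successive points $z_1,z_2\in\supp f_l$ of the crossing, whose distances from
$\zeta_i(0)$ are within $t/10$ of these two values. Since
$\supp\psi\subset N_1\cup N_2$, both points are in $\supp\phi$. By (O2), there are
$s_1\in[t,4t]$ and $s_2\in[6t,9t]$ with $d(z_j,\zeta_i(s_j))\le\beta_1$. By (O1),
\[
D_\hh(z_1,z_2)\le2\beta_1+e^{-\xi M}(s_2-s_1).
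\]
The part of $\pi$ between $z_1$ and $z_2$ therefore has $D_{\hh'}$-length at most
$s_2-s_1+\beta$. As $f_l$ is constant on $\D_{\delta_1}(\zeta_i(5t))$, its subpaths
in that disk are $D_{\hh'}$-shortest there. The condition of Step 2 now proves the
claim.

The path $\pi$ contains a $1$-crossing ending on $\partial N_2$, whose reversal is a
$2$-crossing. By the claim and (O3), this crossing visits $p$ and then $q$, and its
parts before $p$ and after $q$ avoid $\overline\D$. A visit of $\pi$ to $\overline\D$
before or after this crossing would produce another crossing, and so a second visit
to $p$ or $q$. This is impossible because $P$ is simple.
\end{proof}

The next lemma says that the templates account for everything the unshifted geodesic
can do in $\D$. An \emph{excursion} is a subpath of $P$ that has its endpoints on
$\T_2$, otherwise lies in $\D_2$, and meets $\D$. Recall that
$\mathbf y=\hh|_{\D_3}$.

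\begin{lemma}\label{l:cover}
Suppose that $\hh$ satisfies $\Tame$ and that $P$ meets $\D$. Then $\Alive$ holds.
For each excursion $e$ there is a template $l$ such that $\Open_l$ holds, $e$ visits
both gates, and its part between them is a $D_{\mathbf y+g_l}$-geodesic in $\D_3$
containing $e\cap\D$. Distinct excursions have distinct templates.
\end{lemma}

\begin{proof}
Since $P$ crosses $\C_{(1,6)}$ twice, $D_\hh(a,b)\ge\rho_a+\rho_b+2\sigma$. Also
$D_\hh(a,b)\le\rho_a(w)+\rho_b(w')+t/10$ when $|w-w'|\le\delta$. This proves
\eqref{alive}.

The length of $e$ lies in $[2\sigma,L]$. Let $\zeta_1,\zeta_2$ be the initial
segments of length $10t$ of $e$ and of its reversal. Choose net points $u_i$ within
$\eta$ of $\zeta_i(0)$. Since $d(\zeta_1(0),\zeta_2(0))\ge2\sigma$, we have
$|u_1-u_2|\ge\delta/2$. Choose $\phi$ corresponding to the compact set
\[
Z=\overline\D_{3/2}\cup e\cup\overline\D_{\delta_1}(\zeta_1(5t))\cup
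\overline\D_{\delta_1}(\zeta_2(5t)).
\]
Then (O1) holds. For (O3), replace the part of $e$ between its first and last visits
to $\T$ by a path of length at most $L$ near $\T$. For (O2), the point $w$ is within
$d$-distance $\beta_1$ of some $w'\in Z$. The value of $d(\zeta_i(0),w')$ excludes
the three disks in $Z$, so $w'\in e$. Since $e$ is a geodesic and this value is less
than $9t$, we get $w'\in\zeta_i$. Thus $\Open_l$ holds for $l=(u_1,u_2,\phi)$.

The pair selected on $\Open_l$ may be a different one, say
$\tilde\zeta_1,\tilde\zeta_2$. The path $e$ lies in $\supp\phi$, starts within
$d$-distance $t/10$ of $\tilde\zeta_1(0)$, and reaches $\T$. By (O2), its first
points at distances $2.5t$ and $7.5t$ from $\tilde\zeta_1(0)$ are within $\beta_1$ of
$\tilde\zeta_1$. Since $e$ is a geodesic, Step 2 shows that it visits $p$ between
these two points, and so before entering $\D$. The same argument applies to $q$ at
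the other end. The function $g_l$ takes its minimum value on all of $e$, so $e$
remains a geodesic after $g_l$ is added. Finally, two excursions cannot share a
template, since $P$ visits $p$ only once.
\end{proof}

\subsection{The regeneration event}
In the system given by the standard field on $\C$ and the points $a_0,b_0$, the event
$\Good\cap\{P\cap\D\ne\emptyset\}$ has positive probability, because $p_0>1-p_*$. By
Lemma \ref{l:cover}, so does $\Alive\cap G$, and so does $H\cap\Open_l$ for some $l$.

\begin{definition}
Sample $(l,\mathbf y)$ from the probability measure proportional to
$\one_{H\cap\Open_l}(\mathbf y)$ times the product of counting measure and the
standard law of $\mathbf y$. The \emph{cell} consists of $l$, the field
$\mathbf y+g_l$ on $\D_3$, and the gates $p,q$. Its law is denoted by $\P^*$.
\end{definition}

\begin{proposition}\label{p:reg}
The cell almost surely has a unique geodesic from $p$ to $q$, and its length is at
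most $\kappa$. For every system, together with an independent uniform variable, there
are an event $\Reg$ and, on it, a template and gates $p,q$ with the following
properties.
\begin{enumerate}
\item[(a)] They are determined by $a$, $b$, the field outside $\overline\D_{1/4}$ and
the uniform variable. Given the system, $\Reg$ has probability at most $1/2$.
\item[(b)] On $\Reg$, the conclusions of Lemma \ref{l:force} hold. Given $\F$ and
$\Reg$, the template, the field $\hh|_{\D_3}$ and the gates have law $\P^*$.
\item[(c)] There is a constant $C_1$, independent of the system, such that for every
Borel set $B\subset\D$,
\[
\E[\mu_P(B)\one_{\Good}\mid\F]\le C_1\,\E[\mu_P(B)\one_{\Reg}\mid\F].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For each template $l$, define
\[
r_l=c_1\one_{\Alive}\cdot(\vartheta\one_{\Open_l})(\hh-f_l)\cdot
\exp\big((\hh,f_l)_\nabla-\tfrac12(f_l,f_l)_\nabla\big).
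\]
By Step 3, the exponential is bounded whenever $\hh-f_l$ satisfies $\Tame$. So we can
fix $c_1>0$ such that $\sum_lr_l\le1/2$. Use the uniform variable to pick $l$ with
probability $r_l$, and let $\Reg$ be the event that some template is picked. Take the
gates of $\hh-f_l$. This gives (a), and Lemma \ref{l:force} applies on $\Reg$.

By the Cameron--Martin formula given $\F$, followed by Lemma \ref{l:split}(c),
\begin{align*}
\E[r_l\Phi(\hh|_{\D_3})\mid\F]
&=c_1\one_{\Alive}\,\E[\vartheta\one_{\Open_l}\Phi(\mathbf y+g_l)\mid\F]\\
&=c_0c_1\one_{\Alive\cap G}\,\E[\one_{H\cap\Open_l}\Phi(\mathbf y+g_l)],
\end{align*}
where the last expectation is for the standard field. This proves (b). It also shows
that $\P(\Reg\mid\F)=c_2\one_{\Alive\cap G}$, with $c_2>0$ independent of the system.

In the system with endpoints $a_0,b_0$ we have $\P(\Reg)>0$. On $\Reg$, the part of
$P$ between the gates is the unique geodesic between them in $\D_3$, since $P$ is
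unique. By (b), this proves the first assertion of the proposition. Let $\mu^*$ be
the length measure of the cell geodesic.

By Lemma \ref{l:cover}, this uniqueness, and the fact that $g_l=-M$ on $\D$,
\[
\mu_P(B)\one_{\Good}\le e^{\xi M}\one_{\Alive\cap G}
\sum_l\one_{H\cap\Open_l}\,\mu^*_{l,\mathbf y}(B).
\]
By Lemma \ref{l:split}(b), the conditional expectation of the right side is at most
$C\one_{\Alive\cap G}\E^*\mu^*(B)$. By (b), we have
$\E[\mu_P(B)\one_{\Reg}\mid\F]=c_2\one_{\Alive\cap G}\E^*\mu^*(B)$. This proves (c).
\end{proof}

\section{Renewal theory across scales}\label{s:ren}

We use the radii $S_k=S_0K^{-k}$ about a centre $z$, in two settings.
\begin{itemize}
\item \emph{The plane.} The field is $h$ and $P=\Gamma(a,b)$. Here $z\in\D_{2/3}$,
$S_0\le1/50$, $a,b\notin\D_{8S_0}(z)$ and $k\ge0$.
\item \emph{The cell.} The field and $P$ are those of the cell. Here $z=0$, $S_0=1$
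and $k\ge1$.
\end{itemize}
Let $B_k$ be the average of the field on $\T_{6S_k}(z)$, and put
$m_k=S_k^{\xi Q}e^{\xi B_k}$. Attach an independent uniform variable to each $k$. Let
$\F_k$ be generated by the field outside $\D_{6S_k}(z)$, the uniform variables with
index below $k$, and, in the cell, its template.

Composing the field with $w\mapsto z+S_kw$ and subtracting $B_k$ gives a system with
$\sigma$-algebra $\F_k$, in which lengths are divided by $m_k$. For the cell, this
holds because $H\cap\Open_l$ and the gates depend only on the field outside
$\D_{6/K}=\D_{1/4}$, while $g_l$ is constant on $\D_{3/2}$. Let $\Good_k$ and
$\Reg_k$ be the events of this system. Both belong to $\F_{k+1}$.

For a bounded $1$-local $F$, define
\[
W_n(F)=\int\one_{\{P(s)\in\D_{S_n}(z)\}}F(\Env_{S_n}(P,s))\,ds,\qquad
U_n(F)=K^{2n}\E^*W_n(F).
\]
We omit $F$ when $F=1$. For $k<n$, the integral involves only the field and path in
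$\D_{2S_n}(z)\subset\D_{S_k}(z)$. So Proposition \ref{p:reg}(b) gives, in both
settings,
\begin{equation}\label{restart}
\E[W_n(F)\one_{\Reg_k}\mid\F_k]=m_k\,\P(\Reg_k\mid\F_k)\,K^{-2(n-k)}U_{n-k}(F).
\end{equation}

\subsection{Exponential tails}

\begin{lemma}\label{l:tail}
In both settings, if $i+j\le n$, then
\[
\E[W_n;\ \Reg_k\text{ fails for all }i\le k<i+j]\le\theta^j\,\E W_n+CK^{-20j}.
\]
The constants do not depend on $a,b,z$ or $S_0$.
\end{lemma}

\begin{proof}
Let $Z_k=0$ if one of $\Reg_i,\dots,\Reg_{k-1}$ occurs. Otherwise let $Z_k$ be
$1+1/C_1$ raised to the number of events among $\Good_i,\dots,\Good_{k-1}$ that
occur. Then $Z_i=1$, the variable $Z_k$ is $\F_k$-measurable, and
\[
Z_{k+1}\le Z_k\big(1-\one_{\Reg_k}+C_1^{-1}\one_{\Good_k}\big).
\]
Proposition \ref{p:reg}(c) gives $\E[W_nZ_{k+1}]\le\E[W_nZ_k]$, and so
$\E[W_nZ_{i+j}]\le\E W_n$. The configurations with at least $2j/3$ good indices
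therefore contribute at most $(1+1/C_1)^{-2j/3}\E W_n$.

Apply Proposition \ref{p:ann} with $r_k=8S_k$, separately to even and odd $k$. By the
choice of $p_0$, there are fewer than $2j/3$ good indices with probability at most
$CK^{-40j}$. This also holds in the cell, where the law of $\mathbf y$ has bounded
density. Since $W_n\le\mathfrak D$ in the plane and $W_n\le\kappa$ in the cell, the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The renewal equation}
Let $\tau$ be the first index for which $\Reg_k$ occurs. In the cell, put
\[
b_k=K^{2k}\E^*[m_k;\tau=k],\qquad e_n(F)=K^{2n}\E^*[W_n(F);\tau\ge n].
\]
Since $\{\tau\ge k\}\in\F_k$, equation \eqref{restart} yields
\begin{equation}\label{ren}
U_n(F)=\sum_{k=1}^{n-1}b_kU_{n-k}(F)+e_n(F).
\end{equation}
In the plane, fix $a,b$, a closed disk $B\subset\D_{2/3}\setminus\{a,b\}$, and an
$S_0$ admissible for all $z\in B$. Define $\bar U_n,\bar b_k,\bar e_n$ as above, with
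$F=1$ and with $\E^*[\cdot]$ replaced by $\int_B\E[\cdot]\,dz$. Then
\begin{equation}\label{ren2}
\bar U_n=\sum_{k=0}^{n-1}\bar b_kU_{n-k}+\bar e_n .
\end{equation}

\begin{lemma}\label{l:crit}
Each of $b_n,e_n,\bar b_n,\bar e_n$ is at most $C\theta^n$. The sequence $(b_k)$ is
an aperiodic probability distribution, and $e_1>0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\bar U_n\le\pi S_0^2\,\E\mathfrak D$. Lemma \ref{l:tail} then
gives $\bar e_n\le C\theta^n$. For the moment, choose $a,b,B$ so that $P$ has positive
expected length in the concentric disk of half the radius. For this choice, Fubini's
theorem also gives $\liminf\bar U_n>0$.

By \eqref{ren2}, some $\bar b_k$ and some $U_j$ are positive. The first fact and
\eqref{ren2} show that $(U_n)$ is bounded. The second shows that $e_1=U_1>0$, because
$W_1\ge W_j$. By \eqref{restart}, $b_kU_1=K^{2(k+1)}\E^*[W_{k+1};\tau=k]$, and
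similarly for $\bar b_k$. So Lemma \ref{l:tail} gives the remaining exponential
bounds, for every choice of $a,b,B$. Returning to the special choice, \eqref{ren2}
and dominated convergence show that $U_n$ does not tend to $0$.

Let $v_0=1$ and $v_n=\sum_{k=1}^nb_kv_{n-k}$. Equation \eqref{ren} says that
\begin{equation}\label{conv}
U_n(F)=\sum_{j=1}^nv_{n-j}e_j(F).
\end{equation}
If $\sum b_k<1$, then $(v_n)$ is summable and $U_n\to0$. If $\sum b_k>1$, then
$(v_n)$ is unbounded, and so is $U_{n+1}\ge v_ne_1$. Hence $\sum b_k=1$.

It remains to check aperiodicity. Take $n$ large along a sequence on which $U_n$ is
bounded below. By the proof of Lemma \ref{l:tail}, the event that at least two thirds
of the indices $1,\dots,n-1$ are good carries positive $W_n$-weight. So, for some
$k\le n-2$, both $\E^*[W_n;\Good_k]$ and $\E^*[W_n;\Good_{k+1}]$ are positive. By
Proposition \ref{p:reg}(c), $\Reg_k$ and $\Reg_{k+1}$ each have positive probability.
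Given the cell, the events $\Reg_j$ are independent and have probability at most
$1/2$. Hence $b_k>0$ and $b_{k+1}>0$.
\end{proof}

Define a probability measure on environments restricted to $\D$ by
\begin{equation}\label{nu}
\nu_1(F)=\frac{\sum_{n\ge1}K^{2n}\E^*[W_n(F);\tau\ge n]}
{\sum_{n\ge1}K^{2n}\E^*[W_n;\tau\ge n]}.
\end{equation}

\begin{proposition}\label{p:mix}
If $F$ is $1$-local, $|F|\le1$ and $\nu_1(F)=0$, then $|U_n(F)|\le C\theta^nU_n$.
\end{proposition}

\begin{proof}
For an aperiodic distribution with an exponential tail, Kendall's theorem
\cite[Theorem 15.1.1]{MT} gives $|v_n-v_\infty|\le C\theta^n$, where
$v_\infty=1/\sum kb_k>0$. By \eqref{conv} and $|e_j(F)|\le e_j\le C\theta^j$, we get
$|U_n(F)-v_\infty\sum_je_j(F)|\le C\theta^n$ whenever $|F|\le1$. This limit is zero
for the given $F$ and positive for $F=1$. Small $n$ are covered by
$|U_n(F)|\le U_n$.
\end{proof}

\section{Decorrelation and the proofs of Theorems \ref{t1} and \ref{t2}}\label{s:main}

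\subsection{A variance bound}
Let $P=\Gamma(a,b)$ and let $F$ be as in Proposition \ref{p:mix}. Put
\[
Y(z)=\frac1{\pi\e^2}\int\one_{\{P(s)\in\D_\e(z)\}}F(\Env_\e(P,s))\,ds,\qquad
\bar Y(z)=\frac{\mu_P(\D_\e(z))}{\pi\e^2}.
\]
Then $|Y|\le\bar Y$, and $\int_{\D_{2/3}}\bar Y\le\mathfrak D$ when $\e<1/3$.

\begin{lemma}\label{l:var}
For all small $\e$ and every Borel set $B\subset\D_{2/3}$, we have
$\E(\int_BY)^2\le C\e^c$, uniformly in $a,b,B$ and $F$.
\end{lemma}

\begin{proof}
Choose $n$ so that $S_0=\e K^n\in(\sqrt\e/K,\sqrt\e]$, and let
$j=\lfloor n/3\rfloor$. Thus $S_n=\e$ and $K^j\ge c\e^{-1/6}$. The integral of
$\bar Y$ over the part of $B$ in any disk of radius $8S_0$ is at most
$\omega(18S_0)$. By Proposition \ref{p:met}(b), we may therefore assume that $B$
avoids $\D_{8S_0}(a)\cup\D_{8S_0}(b)$, and it suffices to bound
\[
\int_B\E[Y(z)X_z]\,dz,\qquad\text{where }X_z=\int_{B\setminus\D_{8S_0}(z)}Y .
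\]
Note that $|X_z|\le\mathfrak D$. Fix $z$ and use the regenerations centred at $z$.
Let $\tau'$ be the first index $k\ge j$ for which $\Reg_k$ occurs, and put
$I_z=\{\tau<j,\ \tau'<2j\}$.

On $\{\tau=k\}$, the parts of $P$ from $a$ to the first gate and from the second gate
to $b$ are the unique shortest paths with these endpoints outside
$\overline\D_{S_k/4}(z)$. So they are $\F_{k+1}$-measurable. They contain all of $P$
outside $\D_{3S_0}(z)$. Since $X_z$ involves only the field and path outside
$\D_{7S_0}(z)$, the variable $X_z\one_{\{\tau<j\}}$ is $\F_j$-measurable.

For $j\le k<2j$, equation \eqref{restart} and Proposition \ref{p:mix} give
\[
\big|\E[Y(z)\one_{\Reg_k}\mid\F_k]\big|\le C\theta^j\,\E[\bar Y(z)\one_{\Reg_k}\mid\F_k].
\]
Multiply by the $\F_k$-measurable variable $|X_z|\one_{\{\tau<j,\,\tau'\ge k\}}$, take
expectations, sum over $k$ and integrate over $z$. This gives
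\[
\int_B\big|\E[Y(z)X_z;I_z]\big|\,dz\le C\theta^j\,\E\mathfrak D^2\le C\e^c .
\]
For the complement, two applications of Lemma \ref{l:tail} give
\[
\int_B\E[\bar Y(z);I_z^c]\,dz\le2\theta^j\,\E\mathfrak D+C\e^{-2}K^{-20j}\le C\e^c .
\]
Take $r>1$ with $\E\mathfrak D^{1+r}<\infty$. H\"older's inequality for the measure
$\bar Y(z)\,dz\,d\P$ bounds $\int_B\E[\bar Y(z)\mathfrak D;I_z^c]\,dz$ by
$(\E\mathfrak D^{1+r})^{1/r}(C\e^c)^{1-1/r}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(i), with $\nu_1$ in place of $\nu$]
We may assume that $\nu_1(F)=0$ and that $\e$ is small. Partition the plane into
squares $B$ of side $r\in[\e,1/100]$. We have
\[
\int_BY=\int F(\Env_\e(P,s))\,w_B(P(s))\,ds,\qquad
w_B(x)=\frac{|B\cap\D_\e(x)|}{\pi\e^2},
\]
and the functions $w_B$ form a partition of unity.

Given $J$, sum over the squares within distance $\e$ of $P(J)$. The sum of their
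weights equals $1$ on $P(J)$ and vanishes at Euclidean distance more than $4r$ from
$P(J)$. Since $P$ is a geodesic, it vanishes at $P(s)$ unless $s$ is within
$\omega(4r)$ of $J$. So the supremum in \eqref{rate} is at most
\[
2\omega(4r)+\sum_{B\subset\D_{2/3}}\Big|\int_BY\Big| .
\]
By Lemma \ref{l:var}, its expectation is at most $Cr^c+Cr^{-2}\e^c$. Take $r$ to be a
small power of $\e$. The constants do not depend on $a,b$. So the case $P=\Gamma$
follows from Fatou's lemma and the observation after Proposition \ref{p:conf}.
\end{proof}

\subsection{Constructing $\nu$}
For $R\ge1$, let $\nu_R$ be the image of $\nu_1$ under $\Theta_{1/R}$. It is a law on
environments restricted to $\D_R$. An $R$-local function of $\Env_\e$ is a $1$-local
function of $\Env_{R\e}$. Hence \eqref{rate} holds for $R$-local $F$, with $\nu_R$ in
place of $\nu$ and $R\e$ in place of $\e$ on the right.

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
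The estimate \eqref{rate} identifies $\nu_R(F)$ as a limit of averages of $F$. So the
measures $\nu_R$ are consistent. Their projective limit consists of a field, its
circle averages, a path, and length metrics $\mathsf d_R$ on $\D_R$, each inducing
those on smaller disks. It is scale invariant because $\Theta_r\Env_\e=\Env_{r\e}$. It
is invariant under rotations and reversal because the limit in \eqref{rate} is
unchanged when $a,b$ are rotated or exchanged.

Let $\Delta_i$ be the distance from $0$ to $\T_{2^i}$, which is the same for all
$\mathsf d_R$ with $R>2^i$. The ratios $\Delta_{i+1}/\Delta_i$ exceed $1$ and have a
common law. For $c>0$, the probability that infinitely many of them exceed $1+c$ is
at least the probability that a given one does. The latter tends to $1$ as $c\to0$.
Hence $\Delta_i\to\infty$ almost surely.

It follows that on each compact set $\mathsf d_R$ does not depend on $R$ once $R$ is
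large. The limit $\mathsf d$ is a continuous length metric that induces every
$\mathsf d_R$. By \eqref{nu}, the path leaves each $\D_R$ in both time directions and
is a unit speed $\mathsf d_R$-geodesic until then. Since $\Delta_i\to\infty$, it is a
$\mathsf d$-geodesic defined on $\R$. This defines $\nu$ on $\mathcal X$, with
restrictions $\nu_R$, and completes Theorem \ref{t2}(i).

Let $V$ be a germ event. For each $\e$ we can write $\one_V=F_\e\circ\Theta_\e$ with
$F_\e$ a $1$-local indicator, and $\nu(F_\e)=\nu(V)$ by scale invariance. Apply
\eqref{rate} to $F_\e$ and let $\e\to0$. Almost surely,
$\int_J(\one_V(\Env_1(\Gamma,s))-\nu(V))\,ds=0$ for all intervals $J$ close to $0$.
Lebesgue's differentiation theorem forces $\nu(V)\in\{0,1\}$.
\end{proof}

\begin{lemma}\label{l:weak}
There is a countable family $\mathcal L$ of bounded local functions with the following
property. Let $\pi_j$ be laws of environments in which $\mathsf d$ is a continuous
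length metric and $\mathsf P$ is a geodesic with $\mathsf P(0)=0$. If
$\pi_j(F)\to\nu(F)$ for all $F\in\mathcal L$, then $\pi_j\to\nu$ weakly.
\end{lemma}

\begin{proof}
Weak convergence on $\mathcal X$ is determined by countably many bounded continuous
functions $\Phi$, each depending only on
$\hh|_{\D_r}$, $\mathsf a|_{[1/r,r]}$, $\mathsf d|_{\D_r\times\D_r}$ and
$\mathsf P|_{[-r,r]}$ for some integer $r$. For an integer $R>2r$, let $V_{r,R}$ be
the local event that $\mathsf d(\T_r,\T_R)$ exceeds both $r$ and the diameter of
$\D_r$ in $\mathsf d(\cdot,\cdot;\D_{2r})$. On this event, $\Phi$ is determined by the
restriction to $\D_{2R}$. Also $\nu(V_{r,R})\to1$ as $R\to\infty$. So the functions
$\one_{V_{r,R}}$ and $\Phi\one_{V_{r,R}}$ form a suitable family.
\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
Let $F$ be bounded and local, with $\nu(F)=0$. Let $t_j$ be the exit time of $\Gamma$
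from $\D_{2^{j-1}}$, and put $\Lambda_j=2^{j\xi Q}e^{\xi h_{2^j}(0)}$. Apply
\eqref{rate} to the field $h(2^j\cdot)-h_{2^j}(0)$, which has the law of $h$. This
gives, for some fixed $c>0$,
\[
\E\Big[\Lambda_j^{-1}\sup_{T\le t_j}\Big|\int_0^TF(\Env_1(\Gamma,s))\,ds\Big|\Big]
\le C_F2^{-cj}.
\]
By the Borel--Cantelli lemma, the supremum is almost surely at most
$\Lambda_j2^{-cj/2}$ for large $j$. By Proposition \ref{p:met}(c), scaling and the
same lemma,
\[
t_{j-1}\ge D_h(\T_{2^{j-3}},\T_{2^{j-2}})\ge\Lambda_j2^{-cj/4}
\]
for large $j$. So for $t_{j-1}\le T\le t_j$, the average of $F$ over $[0,T]$ is at
most $2^{-cj/4}$ in absolute value. This proves convergence for $F$. Weak convergence
follows from Lemma \ref{l:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
Let $\e_j=j^{-2/c}$, with $c$ from \eqref{rate}. Apply \eqref{rate} after scaling by
each positive integer, and use the Borel--Cantelli lemma. Almost surely, for all
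$F\in\mathcal L$ and all segments of geodesics between rational points, the average of
$F(\Env_{\e_j})$ over the segment tends to $\nu(F)$.

Let $P:[0,T]\to\C$ be any geodesic, and let $0<r<T/2$. By Proposition
\ref{p:conf}(b), $P|_{[r/2,T-r/2]}$ is such a segment. For fixed $R$ and small $\e$,
the environments of $P$ at times in $[r,T-r]$ have the same restrictions to $\D_R$ as
those of the rational geodesic. Letting $r\to0$ and using Lemma \ref{l:weak}, we get
weak convergence along $(\e_j)$.

If $\e_{j+1}\le\e\le\e_j$, the empirical measure at scale $\e$ is the image under
$\Theta_{\e/\e_j}$ of the one at scale $\e_j$. Since $\e_{j+1}/\e_j\to1$ and $\Theta$
is jointly continuous, it has the same limit.
\end{proof}

\section{Thickness: proof of Theorem \ref{t3}}\label{s:thick}

\begin{proposition}\label{p:tilt}
There is a real analytic function $\Psi$, defined near $0$ and with $\Psi(0)=0$, such
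that the following holds. For each fixed $s$ near $0$, almost surely, for every
geodesic $P:[0,T]\to\C$ and every compact interval $J\subset(0,T)$,
\begin{equation}\label{tilt}
\int_{P(J)}e^{sh_\e(x)}\,\mu_P(dx)\le\e^{-\Psi(s)-o(1)}\qquad\text{as }\e\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Insert the factor $e^{sB_n}$ into the expectations defining $U_n,b_n,e_n$ and their
barred versions, and mark the results with a superscript $s$. On $\Reg_k$, the
difference $B_n-B_k$ is the variable $B_{n-k}$ of the cell created at index $k$. So
\eqref{ren} and \eqref{ren2} hold for the tilted sequences.

The variables $B_n$ are Gaussian with variance $O(n)$, up to a bounded shift and a
bounded density in the cell. Hence $K^{2n}\E[(m_n+W_n)e^{|B_n|}]\le C^{n+1}$ in both
settings. For $X\ge0$ and $|s|<1$, H\"older's inequality gives
\[
\E[Xe^{|sB_n|}]\le(\E X)^{1-|s|}\,(\E[Xe^{|B_n|}])^{|s|}.
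\]
Together with Lemma \ref{l:crit}, this bounds $b_n^s,e_n^s,\bar b_n^s,\bar e_n^s$ by
$C\theta^n$ in absolute value, for complex $s$ in a neighbourhood of $0$. The
neighbourhood and $\theta$ do not depend on $a,b,B$.

By the implicit function theorem, the equation $\sum_kb_k^sK^{-k\Psi(s)}=1$ defines an
analytic function $\Psi$ near $0$, with $\Psi(0)=0$. For small real $s$, the sequence
$K^{-n\Psi(s)}U_n^s$ solves a renewal equation with a probability distribution and a
summable forcing term. It is therefore bounded. The tilted form of \eqref{ren2} now
gives
\[
K^{2n}\,\E\int_B\mu_{\Gamma(a,b)}(\D_{S_n}(z))\,e^{sh_{6S_n}(z)}\,dz\le CK^{n\Psi(s)}.
\]
By Markov's inequality and the Borel--Cantelli lemma, this bound almost surely holds
without the expectation for large $n$, at the cost of a factor $n^2$. Fubini's theorem
and Lemma \ref{l:unif}(a) then give \eqref{tilt} for the part of $\Gamma(a,b)$ in the
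disk concentric with $B$ and of half the radius. Scaling and a countable covering
extend this to compact interior segments of all geodesics between rational points.
Proposition \ref{p:conf}(b) extends it to all geodesics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(i)]
Set $\alpha=\Psi'(0)$ and fix $r>0$. By \eqref{tilt}, for small $s>0$,
\[
\mu_P\{x\in P(J):h_\e(x)\ge(\alpha+r)\log(1/\e)\}\le\e^{s(\alpha+r)-\Psi(s)-o(1)}.
\]
The exponent is positive if $s$ is small enough. Negative $s$ gives the matching bound
for the lower deviation. The Borel--Cantelli lemma for $\mu_P$ along $\e=2^{-n}$,
together with Lemma \ref{l:unif}(a), proves the first limit.

Let $x$ be an interior point of $P$ and let $\e$ be small. The geodesic crosses
$\D_\e(x)\setminus\overline\D_{\e/2}(x)$. It also meets the loop of Lemma
\ref{l:unif}(b) before its first visit and after its last visit to $\D_\e(x)$, so
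$\mu_P(\D_\e(x))$ is at most the length of that loop. Hence
$\mu_P(\D_\e(x))=\e^{\xi Q+o(1)}e^{\xi h_\e(x)}$, which proves the second limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
Fix a small $s$ and put $\xi'=\xi+s$. Let $Q'$ and $D_h'$ be the parameter and the LQG
metric corresponding to $\xi'$, for the same field $h$. Fix a nontrivial compact
interior segment $P(J)$ of a $D_h$-geodesic. Let $x_0$ be its starting point, and let
$x_{i+1}$ be its first point after $x_i$ at Euclidean distance $3\e/2$ from $x_i$.
Stop at the last such point $x_N$.

By Lemma \ref{l:unif}, the part of $P$ from $x_i$ to $x_{i+1}$ has length at least
$\e^{\xi Q+o(1)}e^{\xi h_\e(x_i)}$, and $h_\e$ varies by $o(\log(1/\e))$ along it.
Around each $x_i$ with $i<N$, take the loop given by Lemma \ref{l:unif}(b) for $D_h'$.
By \eqref{tilt}, the total $D_h'$-length of these loops is at most
\[
\sum_{i<N}\e^{\xi'Q'-o(1)}e^{\xi'h_\e(x_i)}
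\le\e^{\xi'Q'-\xi Q-o(1)}\int_{P(J)}e^{sh_\e}\,d\mu_P
\le\e^{\xi'Q'-\xi Q-\Psi(s)-o(1)}.
\]
Consecutive loops intersect. Indeed, their interiors overlap, and neither surrounds
the other because $\D_\e(x_{i\pm1})\not\subset\D_{2\e}(x_i)$. So their union contains a
path between points that converge to the two ends of $P(J)$ as $\e\to0$. Their total
length is therefore bounded below. This forces $\xi'Q'-\xi Q\le\Psi(s)$, that is,
\[
\lambda(\xi+s)\ge\lambda(\xi)-\Psi(s)=\lambda(\xi)-\alpha s-O(s^2).
\]
Using both signs of $s$ gives $\lambda'(\xi)=-\alpha$ at every point of
differentiability.

The GFF has no points of thickness outside $[-2,2]$ \cite{HMP}, so $|\alpha|\le2$. The
last display shows that the lower right Dini derivative of the continuous function
$\lambda$ is everywhere at least $-2$, and its upper left Dini derivative is at most
$2$. Hence $\lambda$ is Lipschitz, and it is the integral of its derivative. Finally,
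$d_\gamma\to2$ as $\gamma\to0$ \cite[Theorem 1.2]{DG}, so $\lambda(0+)=0$. Since
$\xi Q=(2+\gamma^2/2)/d_\gamma$, the integral formula follows.
\end{proof}

\end{document}
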